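# Soergel's categorification theorem over arbitrary reflection rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe described the Hecke category of a linear realization by bimodules, and proved Soergel's categorification theorem under several hypotheses. We replace the polynomial ring by any commutative ring on which a Coxeter group acts by reflections, not necessarily linearly. We prove that the categorification theorem holds if and only if an elementary braid relation holds in the skew group ring. In that case we give a presentation by generators and relations, and a Struktursatz valid after every base change, with no GKM condition. The results cover linear realizations over any commutative ring without Demazure surjectivity. They also cover K-theory and formal group laws for all Kac–Moody root data.

## 1. Introduction

### 1.1. Previous results

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. Let $\mathcal H$ be its Hecke algebra, with $(H_s-v^{-1})(H_s+v)=0$.

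A *realization* over a commutative ring $\Bbbk$ is a free module $V$ of finite rank on which $W$ acts by $s(\lambda)=\lambda-\langle\alpha_s^\vee,\lambda\rangle\alpha_s$, where $\langle\alpha_s^\vee,\alpha_s\rangle=2$. For $m=m_{st}<\infty$ put $X=-\langle\alpha_s^\vee,\alpha_t\rangle$ and $Y=-\langle\alpha_t^\vee,\alpha_s\rangle$. Let $\Psi_m$ be the minimal polynomial of $4\cos^2(\pi/m)$, and consider the condition, for all such pairs,

$$\Psi_m(XY)=0\ \text{ if } m>2,\qquad X=Y=0\ \text{ if } m=2. \tag{$\Psi$}$$

By [H1, Theorem 3.8], it is equivalent to the vanishing of the two-coloured quantum binomial coefficients ${m\brack k}_X$ and ${m\brack k}_Y$ for $0<k<m$.

The best previous results known to me are these.

* Extending Soergel [S], Abe [A1] proved the categorification theorem over complete local Noetherian domains. He assumed nonzero roots, surjective coroots, and the existence of certain braid morphisms. He also identified his category with the diagrammatic category of Elias–Williamson [EW].
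* Abe [A2] constructed the braid morphisms under $(\Psi)$ and Demazure surjectivity, and proved a converse for one explicit pair of candidate maps. Hazi [H1] showed that $(\Psi)$ is the condition for the diagrammatic category to be defined, apart from the $H_3$ relation. Nechitailo [N] has made that relation explicit.
* Hazi [H2] removed the surjectivity hypotheses on the diagrammatic side, over domains. He remarks that in this generality one should not expect a functor to bimodules.
* Under the GKM condition, Abe [A1] embedded his category in modules over the structure algebra. For GKM realizations over a field, Patimo [P] proved that the embedding stays fully faithful after applying $\Bbbk\otimes_R-$.
* Nonlinear versions appear in [E, EE, Liu]. Li–Medved–Meng [LMM] adapted Abe's light leaves to certain $\mathbb C$-domains, assuming that braid morphisms exist. They showed that the Krull–Schmidt property can fail.

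### 1.2. The setting

**Definition.** A *reflection ring* is a nonzero commutative ring $R$ with an action of $W$ and non-zero-divisors $\alpha_s$ $(s\in S)$ such that

$$s(f)\equiv f \pmod{\alpha_s}\quad(f\in R),\qquad s(\alpha_s)\equiv-\alpha_s\pmod{\alpha_s^2}.$$

Let $Q$ be obtained from $R$ by inverting all $w(\alpha_s)$. In the skew group ring $Q_W=Q\rtimes W$ put

$$\partial_s=\alpha_s^{-1}(1-s),\qquad N_s=R+R\partial_s .$$

Call $R$ *braided* if, whenever $m_{st}<\infty$,

$$N_sN_tN_s\cdots=N_tN_sN_t\cdots\qquad(m_{st}\text{ factors on each side}).$$

Following Abe, let $\mathcal C$ be the following monoidal category. An object is an $R$-bimodule $M$, finitely generated and projective on the left, with a decomposition $Q\otimes_RM=\bigoplus_wM_Q^w$ such that $mf=w(f)m$ on $M_Q^w$. Morphisms are bimodule maps respecting the decompositions. We write $m_w$ for the components of $m$. The *stalk* $M^w$ is the image of $M$ in $M_Q^w$.

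Let $B_s$ be $N_s$, viewed in $\mathcal C$ through $Q\otimes_RN_s=Q\oplus Qs$. For a word $\mathbf x=(s_1,\dots,s_l)$ put $B_{\mathbf x}=B_{s_1}\otimes_R\dots\otimes_RB_{s_l}$. Let $\mathcal B$ be the full subcategory of these objects, and $\mathcal S$ that of the summands of their finite direct sums.

If $\partial_s(\delta)=1$ for some $\delta\in R$, then $R=R^s\oplus R^s\delta$, and $f\otimes g\mapsto f\partial_sg$ is an isomorphism $R\otimes_{R^s}R\to B_s$. So under Abe's hypotheses we recover his category.

For a commutative $R$-algebra $A$, let $\mathcal S_A$ be obtained from $\mathcal B$ by applying $A\otimes_R-$ to morphism spaces and adding finite sums and summands. Thus $\mathcal S_R=\mathcal S$. We write $K_0$ for split Grothendieck groups.

Finally, let $N\subset Q_W$ be the ring generated by the $N_s$, and put $Z=\operatorname{Hom}_R(N,R)$. This is a commutative ring acting on every $B_{\mathbf x}$ (§2).

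### 1.3. Results

**Theorem A.** *For a reflection ring $R$ the following are equivalent.*

(a) *$R$ is braided.*

(b) *For each ordered pair $s\ne t$ with $m_{st}<\infty$, some morphism $B_{(s,t,\dots)}\to B_{(t,s,\dots)}$ between the words of length $m_{st}$ is bijective on the stalks at the longest element of $\langle s,t\rangle$.*

(c) *The stalks of objects of $\mathcal S$ are projective, and $\operatorname{ch}[M]=\sum_w[M^w]\,w$ is a ring isomorphism $K_0(\mathcal S)\to K_0(R)\rtimes W$.*

(d) *The assignment $s\mapsto[B_s]-1$ extends to a ring homomorphism $\mathbb ZW\to K_0(\mathcal S)$.*

**Theorem B.** *Let $R$ be braided and let $A$ be any commutative $R$-algebra.*

1. *$\operatorname{Hom}(B_{\mathbf x},B_{\mathbf y})$ is a free left $R$-module with a basis of double leaves.*
2. *The map $A\otimes_R\operatorname{Hom}(B_{\mathbf x},B_{\mathbf y})\to\operatorname{Hom}_{A\otimes_R Z}(A\otimes_RB_{\mathbf x},A\otimes_RB_{\mathbf y})$ is bijective.*
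3. *The map $\operatorname{ch}:K_0(\mathcal S_A)\to\bigoplus_wK_0(A)w$ is bijective. If $A=R/\mathfrak a$ with $\mathfrak a$ stable under all $\partial_s$, then $\mathcal S_A$ is monoidal and $\operatorname{ch}$ is a ring isomorphism onto $K_0(A)\rtimes W$.*
4. *If $A$ is Henselian local, then $\mathcal S_A$ is Krull–Schmidt, with indecomposables $B(w)$ indexed by $W$. For a reduced word $\mathbf w$ of $w$, the object $B_{\mathbf w}$ is the sum of $B(w)$ and objects $B(y)$ with $y<w$.*
5. *Suppose $R$ and $A$ are compatibly $\mathbb N$-graded, $W$ preserves the grading, and $\deg\alpha_s=2$. Then the graded category satisfies $K_0(\mathcal S_A^{\rm gr})\cong K_0(A^0)\otimes\mathcal H$, as rings when $A=R/\mathfrak a$ is as in (3). If $A^0$ is Henselian local and each $A^i$ is finite over $A^0$, then (4) holds up to shifts.*

**Theorem C.** *If $R$ is braided, the monoidal category $\mathcal B$ is generated by $R$, dots, trivalent vertices and braid morphisms. Defining relations are:*

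* *the one-colour relations on at most $3$ strands;*
* *the two-colour relations on at most $m_{st}+1$ strands, for $m_{st}<\infty$;*
* *one Zamolodchikov relation for each finite standard parabolic subgroup of rank three.*

The precise formulation is in §7. The coefficients of the relations are determined by expansion in double leaves. We do not give closed formulas for them.

**Theorem D.** *Let $\Bbbk$ be any nonzero commutative ring.*

1. *Let $V$ be a realization whose simple roots are non-zero-divisors in $\operatorname{Sym}V$. Then $\operatorname{Sym}V$ is braided if and only if $(\Psi)$ holds.*
2. *Let $(\Lambda,a_s,a_s^\vee)$ be a Kac–Moody root datum, with no independence condition on roots or coroots. Then $\Bbbk[\Lambda]$, with $\alpha_s=1-e^{a_s}$, is braided. So is the formal group algebra $\Bbbk[[\Lambda]]_F$ of [CPZ], with $\alpha_s=x_{a_s}$, for every formal group law $F$ for which these elements are non-zero-divisors.*

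**Corollary E.** *Let $V$ be a realization satisfying $(\Psi)$ over any nonzero commutative ring $\Bbbk$. Its roots and coroots may vanish. There is a monoidal category of graded $\operatorname{Sym}V$-bimodules with $Z$-action, for a suitable ring $Z$, whose morphisms are all the $Z$-linear bimodule maps. It has double leaves bases and split Grothendieck ring $K_0(\Bbbk)\otimes\mathcal H$. Under Abe's hypotheses it is Abe's category.*

To my knowledge, the following are new:

* the necessary and sufficient criterion, even for linear realizations;
* the bimodule description without surjectivity, integrality or Noetherian hypotheses;
* the Struktursatz without GKM and under arbitrary base change;
* the categorification and presentation theorems for general nonlinear actions.

For example, the category of [LMM] has split Grothendieck ring $\mathbb ZW$, although it is not Krull–Schmidt.

**Sources of ideas.** The rings $N$ and $Z$ generalize the nil Hecke ring and its dual [KK]. The braid relations in our examples are variants of known facts [KK, CZZ]. Light leaves are due to Libedinsky [L], and Lemma 4.4 adapts triangularity arguments of [EW, A1]. Multiplication by Schubert classes in §6 goes back to Ginzburg [G]; see also [P]. Induction on width in §7 comes from [EW]; compare the colimit theorem of [TT].

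**Conventions.** Bases and spans refer to left module structures. We write $f\sim g$ if $f\in R^\times g$, and $x=\sum_wx[w]\,w$ for $x\in Q_W$. A subset of $W$ is *closed* if it is a lower set for the Bruhat order. We fix a reduced word $\underline w$ for each $w$.

## 2. Rank one

Fix $s$ and drop it from subscripts. We have $s(\alpha)=u\alpha$ with $u\,s(u)=1$ and $u\equiv-1\pmod\alpha$. Hence $\gamma=\alpha^{-1}+s(\alpha)^{-1}$ lies in $R$. The identities

$$\partial f=s(f)\partial+\partial(f),\qquad\partial^2=\gamma\partial,\qquad s=1-\alpha\partial$$

show that $N_s$ is a ring containing $s$. It has basis $1,\partial$. In the graded case we give these elements degrees $1,-1$ in $B_s$.

Let $\eta:R\to B_s$ be the unit and $\mu:B_s\otimes B_s\to B_s$ the multiplication. Define $\tau:B_s\to R$ by $\tau(a+bs)=\alpha a$. Put

$$\kappa=1\otimes\alpha^{-1}+s\alpha^{-1}\otimes s=1\otimes\partial+(\partial+\gamma s)\otimes s\ \in B_s\otimes B_s .$$

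The element $\kappa$ commutes with $Q$ and with $s$. Define $\Delta(x)=x\kappa=\kappa x$, and regard $\kappa$ also as the map $\Delta\eta$. All these maps are morphisms in $\mathcal C$.

For $x=a+bs$ one computes directly that $(\tau\mu\otimes1)(x\otimes\kappa)=x=(1\otimes\tau\mu)(\kappa\otimes x)$. Taking *mates* therefore gives a bijection

$$\operatorname{Hom}(M\otimes B_s,M')\to\operatorname{Hom}(M,M'\otimes B_s),\qquad h\mapsto h^\flat=(h\otimes1)(1\otimes\kappa), \tag{2.1}$$

with inverse $g\mapsto(1\otimes\tau\mu)(g\otimes1)$. We have $\tau^\flat=\eta$, $\mathrm{id}^\flat=\kappa$, $\mu^\flat=\Delta$ and $(\tau\mu)^\flat=\mathrm{id}$.

The stalk $B_s^s=B_s/R$ equals $s\alpha^{-1}R$. So $\Delta$ induces an isomorphism

$$B_s\xrightarrow{\ \sim\ }B_s^s\otimes B_s,\qquad x\mapsto s\alpha^{-1}\otimes sx. \tag{2.2}$$

Consequently

$$(\eta\otimes1,\Delta):B_s\oplus B_s\xrightarrow{\ \sim\ }B_s\otimes B_s. \tag{2.3}$$

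Evaluating on $1$ and $s$ gives, for $f\in R$,

$$\mathrm{id}_{B_s}\otimes f=s(f)\,\mathrm{id}_{B_s}+\partial(f)\,\eta\tau. \tag{2.4}$$

Extend each function $z:W\to Q$ linearly to $Q_W$. Then $Z$ is the set of functions with $z(N)\subset R$. Any function acts on $Q\otimes_R M$ by $zm=\sum_w z(w)m_w$. Put $z^n(x)=z(xn)$. Checking on $m\in M_Q^w$ gives

$$z(m\otimes1)=zm\otimes1,\qquad z(m\otimes\partial)=z^sm\otimes\partial+z^\partial m\otimes1. \tag{2.5}$$

The set $Z$ is stable under $z\mapsto z^n$ for $n\in N$. By induction it therefore preserves every $B_{\mathbf x}$.

Let $\pi_{\mathbf x}:B_{\mathbf x}\to N$ be multiplication, with image $N_{\mathbf x}=N_{s_1}\cdots N_{s_l}$. The constant function $\epsilon=1$ kills $Q_W\partial_s$ for every $s$, so it lies in $Z$. Moreover $z(\pi_{\mathbf x}b)=\epsilon(\pi_{\mathbf x}(zb))$. Hence $Z$ is exactly the set of functions preserving all $B_{\mathbf x}$. In particular it is a ring under pointwise multiplication, and it contains the functions $w\mapsto w(f)$ that give the right action of $R$.

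## 3. Construction of the braid morphisms

In this section $R$ is braided. Put $\partial_{\mathbf x}=\partial_{s_1}\cdots\partial_{s_l}$. For a reduced word $\mathbf w=(s_1,\dots,s_l)$ of $w$,

$$\partial_{\mathbf w}\in\pm p_{\mathbf w}^{-1}w+\sum_{y<w}Qy,\qquad p_{\mathbf w}=\prod_is_1\cdots s_{i-1}(\alpha_{s_i}). \tag{3.1}$$

Write $p_w=p_{\underline w}$.

**Lemma 3.1.** *For every reduced word $\mathbf w$ of $w$, the module $N_{\mathbf w}$ has basis $\{\partial_{\underline y}:y\le w\}$. Thus $\{\partial_{\underline y}:y\in W\}$ is a basis of $N$.*

*Proof.* By Matsumoto's theorem, $N_w:=N_{\mathbf w}$ depends only on $w$. Since $1\in N_s$, we have $N_y\subset N_w$ for $y\le w$. Since $N_sN_s=N_s$, each $N_{\mathbf x}$ equals $N_y$, where $y$ is the product of some reduced subword of $\mathbf x$.

Now $N_{\underline w}$ is spanned by the $\partial_{\mathbf x}$ for subwords $\mathbf x$ of $\underline w$. Hence $N_w=R\partial_{\underline w}+\sum_{y<w}N_y$. Induction gives spanning, and (3.1) gives independence. ∎

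Let $\xi_w\in Z$ be the functions dual to this basis. By (3.1), $\xi_w(y)=0$ unless $w\le y$, and $\xi_w(w)=\pm p_w$.

Triangularity also gives $N\cap(Q+Qs)=N_s$. Suppose $wsw^{-1}=t\in S$. Since $W\subset N$, we get $wN_sw^{-1}=N_t$, and so $w(\alpha_s)\sim\alpha_t$. Each reflection $r=wsw^{-1}$ therefore has a root $\alpha_r=w(\alpha_s)$, well defined up to a unit. We have $p_{\mathbf w}\sim\prod_{rw<w}\alpha_r$.

**Proposition 3.2.** *Suppose $W$ is finite, and let $\mathbf x$ be a reduced word for the longest element $w_0$. Then $\pi_{\mathbf x}:B_{\mathbf x}\to N$ has a section in $\mathcal C$.*

*Proof.* Put $p=p_{w_0}$. For all $w$ we have $w(p)\sim p\sim p_wp_{ww_0}$.

Define $\operatorname{tr}(x)=p\,x[w_0]$. It maps $N$ to $R$ and satisfies $\operatorname{tr}(xf)=\operatorname{tr}(x)w_0(f)$. Consider the matrix

$$G_{u,y}=\operatorname{tr}\big(\partial_{\underline u}\,\partial_{\underline{y^{-1}w_0}}\big).$$

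An entry vanishes unless $\ell(u)>\ell(y)$ or $u=y$, and the diagonal entries are units. So $G$ is invertible.

We can therefore choose $f_y\in R$ such that $\omega=\sum_y\partial_{\underline{y^{-1}w_0}}f_y\in N$ satisfies $\operatorname{tr}(x\omega)=\epsilon(x)$ for every $x=\partial_{\underline u}$. By linearity this holds for all $x\in Q_W$. Taking $x=u\in W$ gives $p\cdot u(\omega[u^{-1}w_0])=1$. Hence

$$\omega[w]\sim p^{-1}\qquad\text{for all }w\in W.$$

Choose $b\in B_{\mathbf x}$ with $\pi_{\mathbf x}(b)=\omega$, and consider

$$Z\to N,\qquad z\mapsto\pi_{\mathbf x}(zb)=\sum_wz(w)\,\omega[w]\,w .$$

In the bases $\xi_w$ and $\partial_{\underline w}$, its determinant is

$$\pm\prod_wp_w^2\,\omega[w]\ \sim\ \prod_w\frac{p_wp_{ww_0}}{p}\ \sim\ 1 .$$

So the map is bijective, and $\pi_{\mathbf x}(zb)\mapsto zb$ is a well-defined section of $\pi_{\mathbf x}$. It is the restriction of the $Q$-linear map $w\mapsto\omega[w]^{-1}b_w$, so it is a morphism in $\mathcal C$. ∎

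Apply this to a finite subgroup $\langle s,t\rangle$. Let $\mathbf x=(s,t,\dots)$ and $\mathbf y=(t,s,\dots)$ be the reduced words of its longest element. Composing $\pi_{\mathbf x}$ with a section of $\pi_{\mathbf y}$ gives

$$\beta_{st}:B_{\mathbf x}\to B_{\mathbf y},\qquad\pi_{\mathbf y}\beta_{st}=\pi_{\mathbf x}. \tag{3.2}$$

Both $\pi_{\mathbf x}$ and $\pi_{\mathbf y}$ are bijective on top stalks, so $\beta_{st}$ is too. This proves **(a)⇒(b)**. In the graded case we replace $\beta_{st}$ by its degree zero component, which still satisfies (3.2).

## 4. Double leaves and stalks

In this section we assume only (b), and we fix morphisms $\beta_{st}$ as in (b). A *rex move* is a composite of morphisms $1\otimes\beta_{st}\otimes1$ between reduced words.

Put $c_w=\partial_{s_1}\otimes\dots\otimes\partial_{s_l}\in B_{\underline w}$. The object $B_{\underline w}$ is supported on $\{y\le w\}$. Its stalk at $w$ is free on the component $\bar c_w=(c_w)_w$. Rex moves are bijective on these top stalks.

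For each $s$ and each pair $u<w=us$, choose rex moves $\rho:B_{\underline w}\to B_{\underline u}\otimes B_s$ and $\rho':B_{\underline u}\otimes B_s\to B_{\underline w}$. For $y,z\in\{u,w\}$ define $\sigma_{y,z}:B_{\underline y}\otimes B_s\to B_{\underline z}$ as follows.

| $(y,z)$ | $\sigma_{y,z}$ | $\sigma_{y,z}^\flat$ |
|---|---|---|
| $(u,u)$ | $1\otimes\tau$ | $1\otimes\eta$ |
| $(w,u)$ | $(1\otimes\tau\mu)(\rho\otimes1)$ | $\rho$ |
| $(u,w)$ | $\rho'$ | $(\rho'\otimes1)(1\otimes\Delta)(1\otimes\eta)$ |
| $(w,w)$ | $\rho'(1\otimes\mu)(\rho\otimes1)$ | $(\rho'\otimes1)(1\otimes\Delta)\rho$ |

A *subexpression* of $\mathbf x$ is an element $e\in\{0,1\}^l$. Its *endpoint* is $\mathbf x^e=s_1^{e_1}\cdots s_l^{e_l}$. If $y=\mathbf x^e$, define $L_e:B_{\mathbf x}\to B_{\underline y}$ and $\Gamma_e:B_{\underline y}\to B_{\mathbf x}$ recursively. For the empty word they are identities. For the subexpression $(e,j)$ of $\mathbf xs$, put

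$$L_{(e,j)}=\sigma_{y,ys^j}(L_e\otimes1),\qquad\Gamma_{(e,j)}=(\Gamma_e\otimes1)\,\sigma^\flat_{ys^j,y}.$$

The *double leaves* $B_{\mathbf x}\to B_{\mathbf y}$ are the composites $\Gamma_{e'}L_e$ with $\mathbf x^e=\mathbf y^{e'}$.

**Lemma 4.1.** *The images of the two elements $\sigma^\flat_{y,z}(c_y)$, $y\in\{z,zs\}$, span $B^z_{\underline z}\otimes B_s$.*

*Proof.* For $z=u$ this module has basis $\bar c_u\otimes1$, $\bar c_u\otimes\partial_s$. The first vector is the image of $\sigma_{u,u}^\flat(c_u)$. The second has a unit coefficient in the image of $\rho(c_w)$, because $\rho$ is bijective on top stalks.

For $z=w$, the two elements are obtained from those for $z=u$ by applying $(\rho'\otimes1)(1\otimes\Delta)$. By (2.2), this map induces an isomorphism $B^u_{\underline u}\otimes B_s\to B^w_{\underline w}\otimes B_s$. ∎

**Lemma 4.2.** *The elements $m_e=\Gamma_e(c_{\mathbf x^e})$ form a basis of $B_{\mathbf x}$. If $I$ is closed, those with $\mathbf x^e\in I$ span the submodule of elements supported on $I$.*

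*Proof.* We first show that the first assertion implies the second. The element $m_e$ is supported on $\{y\le\mathbf x^e\}$, and $(B_{\mathbf x})^w_Q$ is free of rank $\#\{e:\mathbf x^e=w\}$. So the matrix of the $m_e$ in a homogeneous $Q$-basis is invertible and block triangular, with square diagonal blocks. These blocks are therefore invertible. In a combination $\sum r_em_e$, any maximal endpoint occurring with a nonzero coefficient thus belongs to the support.

Now assume the lemma for $M=B_{\mathbf x}$. Let $M_k$ be the sub-bimodule of elements supported in length at most $k$. The $\Gamma_e$ with $\ell(\mathbf x^e)=k$ identify $M_k/M_{k-1}$ with the direct sum of the corresponding top stalks.

By Lemma 4.1, the elements $m_{(e,j)}$ with $\ell(\mathbf x^e)=k$ span $(M_k/M_{k-1})\otimes B_s$. Hence all the $m_{(e,j)}$ together span the free module $M\otimes B_s$. Their number equals its rank, so they form a basis. ∎

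**Proposition 4.3.** *For any choice of reduced words and rex moves, the double leaves form a basis of $\operatorname{Hom}(B_{\mathbf x},B_{\mathbf y})$.*

*Proof.* We induct on the length of $\mathbf x$, for all $\mathbf y$ at once. For empty $\mathbf x$ this is Lemma 4.2 with $I=\{1\}$.

The mate of $\Gamma_{e'}\sigma_{y,z}(L_e\otimes1)$ is $(\Gamma_{e'}\otimes1)\sigma^\flat_{y,z}L_e$. So (2.1) maps the double leaves for $(\mathbf xs,\mathbf y)$ bijectively to those for $(\mathbf x,\mathbf ys)$. ∎

This proves **Theorem B(1)**.

Put $e^{(i)}=s_1^{e_1}\cdots s_i^{e_i}$. Label position $i$ by U if $e^{(i-1)}s_i>e^{(i-1)}$, and by D otherwise. Let $b_e\in B_{\mathbf x}$ be the pure tensor with factor $\partial_{s_i}$ at each U-position and $s_i^{e_i}$ at each D-position.

**Lemma 4.4.** *Let $e,e'$ run over the subexpressions with endpoint $w$, and write $L_e(b_{e'})_w=P_{e,e'}\,\bar c_w$. The matrix $P$ is invertible over $R$, and the $(b_e)_w$ form a basis of $B_{\mathbf x}^w$.*

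*Proof.* Let $i$ be the last position where $e$ and $e'$ differ. Then $e^{(i)}=e'^{(i)}$ and $e'^{(i-1)}=e^{(i-1)}s_i$. Write $e\prec e'$ if $e^{(i-1)}<e'^{(i-1)}$. Equivalently, $e$ has label U and $e'$ has label D at $i$. This is a total order, namely the lexicographic order on labels read from the right.

The tensors $[e]=s_1^{e_1}\otimes\dots\otimes s_l^{e_l}$ form a $Q$-basis of $(B_{\mathbf x})_Q^w$. Suppose $e\prec e'$, with $i$ as above. Then:

* $L_e[e']=0$, because the first $i-1$ steps of $L_e$ land in an object supported on $\{y\le e^{(i-1)}\}$;
* $[e]$ does not occur in $b_{e'}$, whose $i$-th factor is $s_i^{e'_i}$.

Thus $P$ is triangular, and only the $[e]$-term of $b_e$ contributes to $P_{e,e}$.

Follow this term through the steps of $L_e$. Apart from the units coming from rex moves, each step contributes $\pm1$. This is clear for the steps $(u,w)$ and $(w,w)$. For $(u,u)$ we get $\tau(\alpha^{-1})=1$, and for $(w,u)$ we get $\tau(-\alpha^{-1}s\cdot s)=-1$. Hence $P$ is invertible.

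It follows that $(L_e)_e:B^w_{\mathbf x}\to\bigoplus_eR\bar c_w$ is surjective. Over $Q$ it is a surjection of free modules of equal rank, so it is also injective. ∎

## 5. The categorification theorem and its converse

### 5.1. Grothendieck groups and indecomposables

We still assume only (b). By Lemma 4.4, $B_{\mathbf x}\mapsto A\otimes_RB^w_{\mathbf x}$ extends to a functor $M\mapsto M^w$ from $\mathcal S_A$ to finitely generated projective $A$-modules.

For a finite closed set $I$, let $\mathcal S_I\subset\mathcal S_A$ consist of the summands of sums of the $B_{\underline y}$ with $y\in I$. Expanding identities in double leaves shows that every object lies in some $\mathcal S_I$.

Let $w$ be maximal in $I$, and put $I'=I\setminus\{w\}$.

**Lemma 5.1.** *For $M,M'\in\mathcal S_I$, the map $\operatorname{Hom}(M,M')\to\operatorname{Hom}_A(M^w,M'^w)$ is surjective. Its kernel consists of the morphisms factoring through $\mathcal S_{I'}$.*

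*Proof.* By additivity it suffices to treat $M=M'=B_{\underline w}$. Exactly one double leaf has endpoint $w$. It is a rex move, so it acts on the stalk by a unit. The other double leaves factor through $\mathcal S_{I'}$, whose objects have zero stalk at $w$. ∎

Let $M\in\mathcal S_I$ and put $M'=M^w\otimes_AB_{\underline w}$. Choose $\psi:M\to M'$ and $\phi:M'\to M$ that are mutually inverse on $w$-stalks. Then $1-\phi\psi$ factors through some $C\in\mathcal S_{I'}$, so $M$ is a summand of $M'\oplus C$. The complement $C'$ has zero stalk at $w$, so it lies in $\mathcal S_{I'}$ by the lemma. Thus

$$M\oplus C'\cong(M^w\otimes_AB_{\underline w})\oplus C,\qquad C,C'\in\mathcal S_{I'}. \tag{5.1}$$

By induction on $I$, the map

$$\bigoplus_wK_0(A)\to K_0(\mathcal S_A),\qquad([P_w])_w\mapsto\sum_w[P_w\otimes_AB_{\underline w}]$$

is surjective. Its composite with $\operatorname{ch}$ is unitriangular. So both maps are bijective.

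Now let $A=R/\mathfrak a$ with $\mathfrak a$ stable under the $\partial_s$, and hence under $W$. By (2.4), $\mathfrak a\operatorname{Hom}$ is a tensor ideal of $\mathcal B$, so $\mathcal S_A$ is monoidal. The ring $K_0(\mathcal S_A)$ is generated by the $[B_s]$ and the classes $[P]$ of projective $A$-modules.

The right action on $M^w$ is twisted by $w$, so $\operatorname{ch}(M\otimes P)=\operatorname{ch}(M)[P]$. Lemma 4.4 gives $\operatorname{ch}(M\otimes B_s)=\operatorname{ch}(M)(1+s)$ for $M=P\otimes B_{\mathbf x}$, and these classes span. Hence $\operatorname{ch}$ is multiplicative. This proves **(b)⇒(c)** and **Theorem B(3)**. The implication **(c)⇒(d)** is immediate.

Let $A$ be Henselian local. Endomorphism rings in $\mathcal S_A$ are finite $A$-algebras, so the category is Krull–Schmidt. Let $B(w)$ be the unique indecomposable summand of $B_{\underline w}$ with nonzero stalk at $w$.

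For indecomposable $M$, choose $I$ minimal with $M\in\mathcal S_I$, and $w$ maximal in $I$. Then $M^w\neq0$ by Lemma 5.1, and (5.1) gives $M\cong B(w)$. The remaining assertions of **Theorem B(4)** follow by comparing supports and top stalks.

In the graded case all the maps used are homogeneous, and the same proofs apply with shifts. Finitely generated graded projective $A$-modules are extended from $A^0$. Their Grothendieck group is therefore $K_0(A^0)[v^{\pm1}]$, where $v=[A(1)]$ and $A(1)$ is generated in degree $-1$.

Define $\operatorname{ch}M=\sum_wv^{-\ell(w)}[M^w]H_w$. We have $\deg b_e=-\ell(\mathbf x^e)-d(e)$, where the defect $d(e)$ is the number of zeros labelled U minus the number labelled D. Deodhar's formula [EW, §2] gives

$$\operatorname{ch}B_{\mathbf x}=\sum_ev^{d(e)}H_{\mathbf x^e}=(H_{s_1}+v)\cdots(H_{s_l}+v).$$

Since $W$ acts trivially on $R^0$, **Theorem B(5)** follows.

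### 5.2. The converse

Now let $R$ be any reflection ring. For $M\in\mathcal C$, $m\in M$ and a left linear map $\phi:M\to R$, put

$$\langle\phi,m\rangle=\sum_w\phi(m_w)\,w\in Q_W.$$

Let $\operatorname{cf}(M)$ be the span of these matrix coefficients. Clearly $\operatorname{cf}(M\oplus M')=\operatorname{cf}(M)+\operatorname{cf}(M')$.

**Lemma 5.2.** *We have $\operatorname{cf}(B_{\mathbf x})=N_{\mathbf x}$. If $M,M'$ are sums of objects of $\mathcal B$ with $[M]=[M']$ in $K_0(\mathcal S)$, then $\operatorname{cf}(M)=\operatorname{cf}(M')$.*

*Proof.* Taking $\phi=\epsilon\pi_{\mathbf x}$ shows $N_{\mathbf x}\subset\operatorname{cf}(B_{\mathbf x})$. For a functional $\phi$ on $M\otimes B_s$, put $\phi_0=\phi(-\otimes1)$ and $\phi_1=\phi(-\otimes\partial_s)$. Formula (2.5) gives

$$\langle\phi,m\otimes1\rangle=\langle\phi_0,m\rangle,\qquad\langle\phi,m\otimes\partial_s\rangle=\langle\phi_1,m\rangle s+\langle\phi_0,m\rangle\partial_s .$$

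The reverse inclusion follows by induction.

If $[M]=[M']$, then $M\oplus C\cong M'\oplus C$, and we may take $C$ free. Choose bases. Let $R_0\subset R$ be the finitely generated subring generated by the entries of this isomorphism and its inverse. Let $E$ be the ring of $\mathcal C$-endomorphisms of $M\oplus M'\oplus C$ with entries in $R_0$. It is a finite $R_0$-algebra, since $R_0$ is Noetherian.

Let $\mathfrak m$ be a maximal ideal of $R$. The localization of $E$ at $\mathfrak m\cap R_0$ is semilocal, so its finitely generated projective modules satisfy cancellation. Cancel the module corresponding to $C$ and clear denominators. We obtain morphisms $g:M\to M'$ and $h:M'\to M$ with $hg=r\cdot\mathrm{id}$ and $r\notin\mathfrak m$.

Then $r\langle\phi,m\rangle=\langle\phi h,gm\rangle$, so $r\operatorname{cf}(M)\subset\operatorname{cf}(M')$. As $\mathfrak m$ was arbitrary, $\operatorname{cf}(M)\subset\operatorname{cf}(M')$. The other inclusion is symmetric. ∎

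Assume (d), and let $\mathbf x,\mathbf y$ be the alternating words of length $m_{st}$. Expand the braid relation for $[B_s]-1$ and $[B_t]-1$, and move the negative terms across. This gives $[B_{\mathbf x}\oplus M]=[B_{\mathbf y}\oplus M']$, where $M,M'$ are sums of $B_{\mathbf z}$ for shorter words $\mathbf z$ in $s,t$.

Since $N_s$ and $N_t$ are unital rings, each such $N_{\mathbf z}$ lies in $N_{\mathbf x}\cap N_{\mathbf y}$. Lemma 5.2 now gives $N_{\mathbf x}=N_{\mathbf y}$. This proves **(d)⇒(a)** and completes **Theorem A**.

## 6. The Struktursatz

We prove **Theorem B(2)**. An $A\otimes Z$-linear map $h:A\otimes B_{\mathbf x}\to A\otimes B_{\mathbf y}$ is right $R$-linear, so $h\otimes\mathrm{id}_{B_s}$ is defined. It is again $A\otimes Z$-linear, by (2.5). The formulas of (2.1) therefore also give a bijection on $A\otimes Z$-linear maps. Moving letters from $\mathbf y$ to $\mathbf x$, we may assume that $\mathbf y$ is empty.

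For a subexpression $e$ of $\mathbf x$ with endpoint $y$, put $\phi_e=\epsilon\,\pi_{\underline y}L_e:B_{\mathbf x}\to R$. If $e'$ has endpoint $w$, then

$$\phi_e(\xi_wb_{e'})=\xi_w\big(\pi_{\underline y}L_e(b_{e'})\big).$$

By Lemma 3.1 this vanishes unless $w\le y$. For $w=y$ it is the entry $P_{e,e'}$ of Lemma 4.4. So the whole $2^l\times2^l$ matrix is invertible. As $B_{\mathbf x}$ is free of rank $2^l$, the elements $\xi_{\mathbf x^e}b_e$ form a basis of it.

Let $h:A\otimes B_{\mathbf x}\to A$ be $A\otimes Z$-linear. For $w\ne1$, the function $\xi_w$ acts on the target by $\xi_w(1)=0$. So $h$ is determined by its values on the $b_e$ with $\mathbf x^e=1$. By Lemma 4.4, exactly one $A$-linear combination of the $L_e$ with $\mathbf x^e=1$ takes those values. These $L_e$ form a basis of $\operatorname{Hom}(B_{\mathbf x},R)$, which proves the assertion. ∎

## 7. Generators and relations

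Let $R$ be braided, with $\beta_{st}$ as in (3.2).

### 7.1. The presentation

Consider the free $\mathbb Z$-linear strict monoidal category whose objects are words, on the generators

$$f\in R,\qquad \eta_s,\ \tau_s\ \text{(dots)},\qquad \mu_s,\ \Delta_s\ \text{(trivalent vertices)},\qquad \beta_{st}.$$

A *whiskering* of $g$ is a morphism $V\otimes g\otimes V'$, where a word stands for its identity morphism. A morphism has *width at most $k$* if it is a linear combination of composites of whiskered generators between words of length at most $k$.

A morphism is *local* if it uses one letter and has width at most $3$, or if it uses two letters $s,t$ with $m_{st}<\infty$ and has width at most $m_{st}+1$.

We use Tits' theorem on braid moves, in the form of [GGM, Theorem 4.1.1]. Every loop of braid moves between reduced words can be contracted using three operations:

* cancelling a braid move against its reverse;
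* interchanging disjoint braid moves;
* removing a Zamolodchikov loop $\zeta_J$ applied to a subword.

There is one loop $\zeta_J$ for each $J\subset S$ with $|J|=3$ and $W_J$ finite. It is based at a reduced word for the longest element $w_J$.

By (3.2), a loop of rex moves acts as the identity on the top stalk. So in $\mathcal B$ the morphism $\zeta_J-\mathrm{id}$ is a combination of double leaves with endpoints less than $w_J$.

Let $\mathcal D$ be the quotient of the free category by the following relations.

**(R1)** Every local morphism that vanishes in $\mathcal B$ is zero.

**(R2)** Each $\zeta_J-\mathrm{id}$ equals its double leaves expansion.

**Theorem C** asserts that the evident functor $\Phi:\mathcal D\to\mathcal B$ is an equivalence. It is full by Proposition 4.3, so we must prove that it is faithful.

### 7.2. Setting up the induction

We allow formal direct sums. Let $\mathcal D_n$ be the subcategory of words of length at most $n$ and morphisms of width at most $n$. By (2.4), elements of $R$ can be moved to the far left. So $\mathcal D_n$ is generated as an $R$-linear category by whiskerings of $\eta,\tau,\mu,\Delta,\beta$.

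A double leaf between words of length at most $k$ has width at most $k$. By (R1), a local morphism equals its double leaves expansion. Hence:

**(L)** A whiskered local morphism between words of length at most $k$ lies in $\mathcal D_k$.

We prove by induction that $\Phi$ is faithful on $\mathcal D_n$. The case $n=0$ follows from (R1). Assume that $\Phi$ is faithful on $\mathcal A=\mathcal D_{n-1}$. Then any system of double leaves gives bases of the morphism spaces of $\mathcal A$.

Call a word *short* if its length is less than $n$. Call it *small* if it is short, or non-reduced of length $n$.

### 7.3. Small words are retracts of sums of short words

Fix $s$. Let $\mathcal E_s$ be the set of words that have length at most $n-2$, or have length $n-1$ and end in $s$. Let $\theta:ss\to s\oplus s$ be a local isomorphism, which exists by (2.3).

For $E\in\mathcal E_s$ define an isomorphism $\theta_E$ from $Es$ to an object of $\mathcal A$. It is the identity if $Es$ is short. Otherwise $E=Vs$, and we put $\theta_E=V\otimes\theta$. Extend this to direct sums.

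**Lemma 7.1.** *If $g:E\to E'$ lies in $\mathcal A$ and $E,E'\in\mathcal E_s$, then $\theta_{E'}(g\otimes s)\theta_E^{-1}\in\mathcal A$.*

*Proof.* Choose reduced words so that $\underline{us}=\underline u\,s$ whenever $us>u$. Take $\rho=\rho'=\mathrm{id}$ for the letter $s$. The double leaves from $E$ to $E'$ are then composites of three kinds of morphisms between words of $\mathcal E_s$. It suffices to treat each kind.

* If $g\in\mathcal D_{n-2}$, the claim is clear.
* If $g=g'\otimes s$ with $g':V\to V'$ in $\mathcal D_{n-2}$, write $g'\otimes ss=(V'\otimes\theta^{-1})(g'\otimes(s\oplus s))(V\otimes\theta)$. The middle factor lies in $\mathcal A$. Each outer factor either cancels against $\theta_{E'}$ or $\theta_E^{-1}$, or lies in $\mathcal A$ by (L).
* If $g=V\otimes h$ with $h\in\{\eta_s,\tau_s,\mu_s,\Delta_s\}$, the morphism in question is a whiskered local morphism between short words. Apply (L). ∎

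Let $T=Us$ be small of length $n$. Then $U$ is non-reduced, or its product has right descent $s$. Expand $\mathrm{id}_U$ in the double leaves just chosen. This gives $a:U\to E$ and $b:E\to U$ in $\mathcal A$ with $ba=\mathrm{id}$, where $E$ is a sum of words in $\mathcal E_s$. Put

$$p_T=\theta_E(a\otimes s),\qquad i_T=(b\otimes s)\theta_E^{-1},$$

so that $i_Tp_T=\mathrm{id}_T$. For short $T$ put $p_T=i_T=\mathrm{id}$.

Call a morphism $h:T\to T'$ between small words *tame* if $p_{T'}hi_T\in\mathcal A$. By Lemma 7.1 this does not depend on the choices of $E,a,b$. Linear combinations and composites of tame morphisms are tame.

**Lemma 7.2.** *Every whiskered generator between small words is tame.*

*Proof.* By Lemma 7.1, any morphism $g\otimes s$ between small words with $g\in\mathcal A$ is tame. So only generators at the right end remain. We may assume that the source or the target has length $n$.

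For $V\otimes\mu_s$ and $V\otimes\Delta_s$, take $E=Vs$ and apply (L).

For $U\otimes\tau_s$ we have $(U\otimes\tau_s)\,i_{Us}=b\,(E\otimes\tau_s)\theta_E^{-1}$, which lies in $\mathcal A$ by (L). The case of $\eta_s$ is symmetric.

Consider $V\otimes\beta_{st}:VC\to VC'$, where $C,C'$ are the alternating words of length $m=m_{st}$. First suppose $V=V'r$ with $r\in\{s,t\}$. Then $rC$ and $rC'$ are non-reduced words of length $m+1$. So we may choose the maps $p$ and $i$ to be local morphisms whiskered by $V'$, and (L) applies.

In general, $VC$ is non-reduced. So $V$ is non-reduced, or its product has a right descent $r\in\{s,t\}$. Double leaves then give $\mathrm{id}_V=\sum_kb_ka_k$ with $a_k:V\to V_k$ and $b_k:V_k\to V$ in $\mathcal D_{n-m}$, where each $V_k$ is shorter than $V$ or ends in $r$. We have

$$V\otimes\beta_{st}=\sum_k(b_k\otimes C')(V_k\otimes\beta_{st})(a_k\otimes C),$$

and every factor is tame by the cases already treated. ∎

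### 7.4. Passing through reduced words

Let $T$ be reduced of length $n$. The generators of $\mathcal D_n$ with source $T$ are braid moves and the dots $\tau_i$ deleting the $i$-th letter. Those with target $T$ are braid moves and the dots $\eta_j$.

For any rex move $\rho$ between such words, we claim that

$$\tau_i\rho\in\sum_j\mathcal A\,\tau_j,\qquad\rho\,\eta_i\in\sum_j\eta_j\,\mathcal A. \tag{7.1}$$

It suffices to treat one braid move. A dot away from the braid commutes with it. If the dot is on the braid, expand the local morphism $\tau_i\beta_{st}$ in double leaves $\Gamma_{e'}L_e$. Each $e$ that occurs contains a zero. Its first zero, at position $j$ say, is a step $1\otimes\tau$. So $L_e$ is $\tau_j$ followed by a morphism of width at most $m_{st}-1$. This proves the first inclusion. The second is proved in the same way, using $\Gamma_{e'}$.

Also $\tau_i\eta_j\in\mathcal A$. This follows by interchange if $i\ne j$, and from $\tau_s\eta_s=\alpha_s$ if $i=j$. Hence $\tau_i\rho\,\eta_j\in\mathcal A$.

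Any composite of generators between short words is built from such excursions through reduced words and from generators between small words. By Lemma 7.2 it is tame, so it lies in $\mathcal A$. Thus $\mathcal A$ is a full subcategory of $\mathcal D_n$. Since small words are retracts of objects of $\mathcal A$,

$$\Phi\text{ is injective on }\mathcal D_n(T,T')\text{ for small }T,T'. \tag{7.2}$$

### 7.5. Double leaves span

Let $\mathcal I_k$ be the ideal of $\mathcal D_n$ generated by the identities of words of length less than $k$. By (7.2) and expansion in double leaves, it contains the identity of every non-reduced word of length $k\le n$.

By (R1), $\beta_{ts}\beta_{st}-\mathrm{id}$ factors through shorter words. Together with (R2) and Tits' theorem, this shows that parallel rex moves between words of length $k$ agree modulo $\mathcal I_k$.

**Lemma 7.3.** *Let $T$ have length at most $n$, and let $k=\ell(w)\le n$. Modulo $\mathcal I_k$, the $L_e$ with $T^e=w$ span $\mathcal D_n(T,\underline w)$, and the corresponding $\Gamma_e$ span $\mathcal D_n(\underline w,T)$.*

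*Proof.* We prove the first statement. The proof of the second is the same with arrows reversed.

Let $k=n$. A composite of generators either meets a small word, and so lies in $\mathcal I_n$, or is a rex move. The statement follows.

Let $k<n$. If $\Phi$ is injective on $\mathcal D_n(T,\underline w)$, then double leaves span this space. Those with endpoint $w$ are congruent to the $L_e$, and the others lie in $\mathcal I_k$. By (7.2), this settles the case of small $T$.

So let $T=Us$ be reduced of length $n$. By (7.1) and the fullness of $\mathcal A$, any $h\in\mathcal D_n(T,\underline w)$ has the form $\sum_ia_i\tau_i$ with $a_i\in\mathcal A$. The identities behind (2.1) are local, so mates make sense in $\mathcal D$. Let $U_i$ be $U$ with its $i$-th letter deleted. Then

$$h^\flat=\sum_{i<n}(a_i\otimes s)(U_i\otimes\kappa)\,\tau_i+(a_n\otimes s)(U\otimes\eta_s)\ \in\ \mathcal D_n(U,\underline ws).$$

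If $\underline ws$ is small, then $\Phi(h)=0$ implies $h^\flat=0$ by (7.2), and so $h=0$. This case is therefore settled as above.

Otherwise $k=n-1$ and $ws>w$. For $i<n$, the source $U_is$ of $a_i$ has length $k$ and is not a reduced word for $w$. So $a_i\in\mathcal I_k$ by the small case. Likewise $a_n$ is congruent to zero or to a multiple of $L_{(1,\dots,1)}$. Finally, $L_{(1,\dots,1)}\tau_n=L_{(1,\dots,1,0)}$. ∎

Modulo $\mathcal I_k$, every morphism in $\mathcal I_{k+1}$ is a sum of morphisms through words $\underline w$ of length $k$. By Lemma 7.3 it is congruent to a combination of double leaves. Descending from $\mathcal I_{n+1}=\mathcal D_n$ to $\mathcal I_0=0$, we see that double leaves span $\mathcal D_n$.

Their images in $\mathcal B$ are independent, so $\Phi$ is faithful on $\mathcal D_n$. This completes the induction and proves **Theorem C**. ∎

## 8. Examples

### 8.1. A sufficient condition

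**Lemma 8.1.** *Let $W$ be finite. Suppose the simple roots extend to elements $\alpha_r$, indexed by reflections, with $w(\alpha_r)\sim\alpha_{wrw^{-1}}$. Suppose also that $\alpha_r$ is a non-zero-divisor modulo $\alpha_{r'}$ whenever $r\ne r'$. Then $R$ is braided.*

*Proof.* Put

$$Z'=\{z:W\to R\ :\ z(rw)\equiv z(w)\bmod\alpha_r\text{ for all }r,w\}.$$

For $z\in Z'$, the function $z^{\partial_s}(w)=(z(w)-z(ws))/w(\alpha_s)$ takes values in $R$. We check that it lies in $Z'$.

For $r\ne wsw^{-1}$, the required congruence holds after multiplication by $w(\alpha_s)$, since $r$ acts trivially modulo $\alpha_r$. This factor can be cancelled. For $r=wsw^{-1}$, use $-\alpha_s/s(\alpha_s)\equiv1\pmod{\alpha_s}$.

Iterating gives $Z'\subset Z$. Put $p=p_{w_0}$. The function equal to $p$ at $w_0$ and to zero elsewhere lies in $Z'$. Hence $x[w_0]\in p^{-1}R$ for all $x\in N$.

Let $w$ have maximal length in the support of $x\in N$, and put $y=w^{-1}w_0$. Then $(x\partial_{\underline y})[w_0]=\pm x[w]\,w(p_y)^{-1}$. Since $p\sim p_w\,w(p_y)$, we get $x[w]\in p_w^{-1}R$. So we can cancel this coefficient with an $R$-multiple of $\partial_{\mathbf w}$, for any reduced word $\mathbf w$ of $w$. Induction gives $N=N_{\mathbf x}$ for each reduced word $\mathbf x$ of $w_0$. ∎

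The inclusion $Z'\subset Z$ does not use finiteness of $W$. The reverse inclusion holds because $\alpha_r^{-1}(1-r)w\in N$. So when the roots are pairwise coprime, $Z$ is the structure algebra of the moment graph used in [A1].

Braid relations pass along homomorphisms. Let $R_0\to R$ be a $\langle s,t\rangle$-equivariant map of reflection rings preserving $\alpha_s$ and $\alpha_t$. For a word $\mathbf x$ in $s,t$, the module $N_{\mathbf x}$ over $R$ is spanned by the image of $N_{\mathbf x}$ over $R_0$. So it suffices to verify the hypotheses of Lemma 8.1 for such an $R_0$, one pair $s,t$ at a time.

### 8.2. Proof of Theorem D(2)

The reflection ring axioms follow from $s\lambda\in\lambda+\mathbb Za_s$, together with $1-e^{-a}=-e^{-a}(1-e^a)$ and $x_{-a}\equiv-x_a\pmod{x_a^2}$.

For $m_{st}<\infty$, let $\Lambda_0$ be the root lattice of the corresponding rank two root system. Take $R_0=\mathbb Z[\Lambda_0]$, or the formal group algebra of $\Lambda_0$ over the Lazard ring $\mathbb L$.

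Every root is part of a basis of $\Lambda_0$. So $R_0/(\alpha_r)$ is the domain $\mathbb Z[q^{\pm1}]$ or $\mathbb L[[x]]$. Any other $\alpha_{r'}$ maps to $1-q^k$ or to $kx+\cdots$ with $k\ne0$. Lemma 8.1 applies. ∎

### 8.3. Proof of Theorem D(1)

We may assume $S=\{s,t\}$ and $m=m_{st}<\infty$.

*Sufficiency.* Let $\Bbbk_0$ be the quotient of $\mathbb Z[X,Y]$ by the equations $(\Psi)$. For $m=2$ it is $\mathbb Z$. For $m>2$ it is free over $\mathbb Z[4\cos^2(\pi/m)]$ on $1$ and the positive powers of $X$ and of $Y$. So it embeds in $\mathbb R$, with $X$ transcendental and $XY=4\cos^2(\pi/m)$.

Over $\mathbb R$, the module $\Bbbk_0\alpha_s\oplus\Bbbk_0\alpha_t$ is the usual dihedral reflection representation, with rescaled roots. Every root is part of a $\Bbbk_0$-basis. Hence roots of the same reflection are associates, and the quotient of $R_0=\Bbbk_0[\alpha_s,\alpha_t]$ by a root is a domain. Roots of other reflections are nonzero in that quotient. Apply Lemma 8.1 and the map $R_0\to\operatorname{Sym}V$.

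*Necessity.* We first compute in the infinite dihedral group, acting on $\mathbb Z[X,Y][\alpha_s,\alpha_t]$ with $\deg X=\deg Y=0$. This ring is vacuously braided. Let $g_k$ and $h_k$ be the elements of length $k$ ending in $s$ and in $t$ respectively. Write $\xi_k=\xi_{g_k}$.

Adjoin a variable $\varpi$ of degree $2$ with $s\varpi=\varpi-\alpha_s$ and $t\varpi=\varpi$. This does not change the functions $\xi_k$. Since $\partial_s^2=\partial_t^2=0$, the Leibniz rule gives

$$\partial_{g_k}\varpi\in g_k(\varpi)\,\partial_{g_k}+d_k\,\partial_{g_{k-1}}+N\partial_t,\qquad\partial_{h_k}\varpi\in N\partial_t\qquad(k\ge1).$$

Here $d_k=\partial_r(g_{k-1}\varpi)$, where $g_k=rg_{k-1}$.

With $d_0=0$ and $d_1=1$, we have $d_{k+1}=Yd_k-d_{k-1}$ for odd $k$ and $d_{k+1}=Xd_k-d_{k-1}$ for even $k$. So $d_k$ is the two-coloured quantum number $[k]_Y$.

Each $\xi_k$ kills $N\partial_t$. For the function $z(w)=w(\varpi)$ we therefore get

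$$z\,\xi_k=g_k(\varpi)\,\xi_k+[k+1]_Y\,\xi_{k+1}.$$

Work modulo $R_+Z$, where $R_+$ is the ideal of positive degree. Then $z^k\equiv[k]_Y!\,\xi_k$. The quotient $Z/R_+Z$ is a product of copies of $\mathbb Z[X,Y]$, so it is torsion-free. Hence $\xi_k\xi_{m-k}\equiv{m\brack k}_Y\,\xi_m$. The following values have degree zero, so

$$(\xi_k\xi_{m-k})(\partial_{g_m})={m\brack k}_Y,\qquad(\xi_k\xi_{m-k})(\partial_{h_m})=0. \tag{8.1}$$

Now suppose that $\operatorname{Sym}V$ is braided. By Lemma 3.1 and degree, $\partial_{g_m}$ and $\partial_{h_m}$ become unit multiples of each other over $\operatorname{Sym}V$.

Specialize the identities $w=\sum_y\xi_y(w)\partial_y$ for $\ell(w)\le m$. They show that, for $k<m$, the values of $\xi_k$ on such $w$ specialize to those of the corresponding function for $\operatorname{Sym}V$. So (8.1) holds over $\operatorname{Sym}V$ for $0<k<m$, and it forces ${m\brack k}_Y=0$.

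By symmetry ${m\brack k}_X=0$. Hence $(\Psi)$ holds by [H1, Theorem 3.8]. ∎

### 8.4. Proof of Corollary E

Put $\widetilde V=V\oplus\bigoplus_s\Bbbk\widetilde\alpha_s$. Map it onto $V$ by the identity on $V$ and $\widetilde\alpha_s\mapsto\alpha_s$. Take the $\widetilde\alpha_s$ as roots, and pull back the coroots.

Condition $(\Psi)$ implies that these reflections define an action of $W$. This is the computation of $(st)^m$ in [H2, §1], which is a polynomial identity valid over any commutative ring. The new roots are polynomial variables, so $R=\operatorname{Sym}\widetilde V$ is a reflection ring. It is braided by Theorem D(1).

The kernel $\mathfrak a$ of $R\to A=\operatorname{Sym}V$ is generated by vectors killed by all coroots. It is therefore stable under the $\partial_s$. By (2.4), $B_{\mathbf x}\mathfrak a\subset\mathfrak aB_{\mathbf x}$. So $B_{\mathbf x}\mapsto A\otimes_RB_{\mathbf x}$ defines a monoidal functor from $\mathcal S_A^{\rm gr}$ to graded $A$-bimodules. Theorem B(1), (2) and (5) give the stated properties.

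Finally, suppose the roots of $V$ are non-zero-divisors. Then the braid morphisms for $R$ specialize to morphisms as in (b) for the reflection ring $A$, and double leaves specialize to double leaves. By Proposition 4.3, $\mathcal S_A^{\rm gr}$ is the category attached directly to $\operatorname{Sym}V$. Under Abe's hypotheses this is his category, by §1.2. ∎
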